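\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\tu}{\tilde u}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tp}{\tilde p}
\newcommand{\tU}{\tilde U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

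\title[Viscous shocks for the 3D outflow problem]{A short proof of the stability of viscous shocks for the outflow problem of the 3D Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Kim and Lee recently showed that a weak planar viscous shock, placed far from the boundary, is asymptotically stable up to a shift for the outflow problem of the barotropic Navier--Stokes system in $\R_+\times\T^2$. We give a shorter proof, based on three energy estimates: one for a weighted relative entropy, one for the density gradient, and one for the time derivative of the velocity. In the second estimate the vorticity contributes only a boundary integral, which the outflow flux in the same identity absorbs. This remains true after differentiation in any direction, so we need no separate tangential, mixed and normal energy estimates. The second derivative of the shift never appears. The proof also shows that the assumption on the initial distance from the boundary can be dropped.
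\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a viscous barotropic gas that fills $\Omega:=\R_+\times\T^2$, where $\T^2=\R^2/\mathbb Z^2$, and leaves through $\Gamma:=\{x_1=0\}$. Its density $\rho>0$ and velocity $\bu=(u_1,u_2,u_3)$ solve
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\qquad t>0,\quad x=(x_1,x')\in\Omega,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla p(\rho)=L\bu,\\
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),\qquad \bu|_\Gamma=\bu_-,\\
(\rho,\bu)\to(\rho_+,\bu_+)\quad\text{as }x_1\to+\infty.
\end{cases}
\end{equation}
Here $\bu_\pm=u_\pm e_1$ with $u_-<0$, and $p(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma>1$. The viscous operator is
\[
L:=\mu\Delta+(\mu+\lambda)\nabla\dv=\nu\nabla\dv-\mu\curl\curl,\qquad \nu:=2\mu+\lambda,
\]
where $\mu>0$ and $2\mu+3\lambda\ge0$. In particular $\mu+\lambda>0$.

Suppose that $(\rho_-,u_-)$ and $(\rho_+,u_+)$ are joined by a 2-shock of the Euler equations with speed $\sigma$. That is, they satisfy the Rankine--Hugoniot relations and the Lax condition
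\begin{equation}\label{RH}
\begin{gathered}
\sigma(\rho_+-\rho_-)=\rho_+u_+-\rho_-u_-,\\
\sigma(\rho_+u_+-\rho_-u_-)=\rho_+u_+^2-\rho_-u_-^2+p(\rho_+)-p(\rho_-),\\
\rho_->\rho_+,\qquad u_->u_+.
\end{gathered}
\end{equation}
The corresponding viscous shock is the traveling wave $(\trho,\tu)(x_1-\sigma t)$ determined by
\begin{equation}\label{VS}
\begin{cases}
-\sigma\trho'+(\trho\tu)'=0,\\
-\sigma(\trho\tu)'+(\trho\tu^2+p(\trho))'=\nu\tu'',\\
(\trho,\tu)(\pm\infty)=(\rho_\pm,u_\pm).
\end{cases}
\end{equation}
Our purpose is to prove in a simple way that solutions of \eqref{NS} converge to a translate of this wave.

\subsection{Literature review}

The stability of viscous shocks for systems on the line was first proved by Matsumura and Nishihara \cite{MN85} and by Goodman \cite{G86}, for perturbations of zero mass. The method of $a$-contraction with shifts needs no condition on the mass. It rests on the relative entropy of Dafermos \cite{D79} and DiPerna \cite{DP79}, and was developed for the Navier--Stokes system by Kang and Vasseur \cite{KV21}. Kang, Vasseur and Wang \cite{KVW23} applied it to long-time behavior, and Wang and Wang \cite{WW} treated planar shocks in $\R\times\T^2$. These three papers work with an effective velocity. Han, Kang and Lee \cite{HKL} showed in one dimension that the physical velocity can be used instead. Kwon, Meng and Vasseur \cite{KMV} give a streamlined account for general parabolic systems, with a weight whose variation is a fixed multiple of the shock strength. For inviscid shocks such weights appear in \cite{GKV}.

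On the half-line, Matsumura \cite{M01} classified the expected asymptotic states. Shocks far from the boundary were studied in \cite{MM99} for an impermeable wall and in \cite{HMS03} for inflow. The outflow case was settled by Kang, Oh and Wang \cite{KOW}, who used $a$-contraction in Eulerian variables. See \cite{HLO,HKO} for heat-conducting and capillary fluids.

In several dimensions, the classical treatment of a boundary is that of Matsumura and Nishida \cite{MN83}: time, tangential and normal derivatives are estimated in turn. Kagei and Kawashima \cite{KK06} carried this out for stationary solutions of the outflow problem. Kang, Kim and Lee \cite{KKL} combined this scheme with $a$-contraction to obtain the stability of shocks for \eqref{NS}. As far as we know, theirs is the only earlier proof.

\subsection{Main result}

By a \emph{strong solution} on $[0,T]$ we mean a solution of \eqref{NS} with $\inf\rho>0$ and
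\[
(\rho-\rho_+,\bu-\bu_+)\in C([0,T];H^2(\Omega)),\quad \nabla\bu\in L^2(0,T;H^2(\Omega)),\quad \bu_t\in L^2(0,T;H^1(\Omega)).
\]
The equations then give $\rho_t\in C([0,T];H^1(\Omega))$ and $\bu_t\in C([0,T];L^2(\Omega))$.

\begin{theorem}\label{thm}
Let $\rho_+>0$, $u_+<0$ and $u_++\sqrt{p'(\rho_+)}\ge0$. There are $\delta_0,\e_0>0$ with the following property. Let $(\rho_-,u_-)$ satisfy \eqref{RH} and $|\rho_+-\rho_-|<\delta_0$, and let $(\trho,\tu)$ solve \eqref{VS}. Let $\beta\ge0$, and suppose that $\bu_0|_\Gamma=\bu_-$ and
\begin{equation}\label{data}
\begin{aligned}
&\|(\rho_0-\rho_+,\bu_0-\bu_+)\|_{L^2((\beta,\infty)\times\T^2)}
+\|(\rho_0-\rho_-,\bu_0-\bu_-)\|_{L^2((0,\beta)\times\T^2)}\\
&\qquad+\|\nabla(\rho_0,\bu_0)\|_{H^1(\Omega)}<\e_0.
\end{aligned}
\end{equation}
Then \eqref{NS} has a unique global strong solution. Moreover, there is a Lipschitz function $X$ such that
\begin{equation}\label{pert}
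\phi:=\rho-\trho(x_1-\sigma t-X(t)-\beta),\qquad \psi:=\bu-\tu(x_1-\sigma t-X(t)-\beta)e_1
\end{equation}
satisfy
\begin{equation}\label{reg}
\begin{gathered}
(\phi,\psi)\in C([0,\infty);H^2(\Omega)),\qquad (\phi_t,\psi_t)\in L^2(0,\infty;H^1(\Omega)),\\
\nabla\phi\in L^2(0,\infty;H^1(\Omega)),\qquad \nabla\psi\in L^2(0,\infty;H^2(\Omega)),
\end{gathered}
\end{equation}
and
\begin{equation}\label{lim}
\lim_{t\to\infty}\|(\phi,\psi)(t)\|_{L^\infty(\Omega)}=0,\qquad \lim_{t\to\infty}\dot X(t)=0.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{KKL}, except that $\beta$ is there taken large in terms of the shock strength. Here $\delta_0$ and $\e_0$ depend only on $\rho_+,u_+,p,\mu,\lambda$, and $\beta\ge0$ is arbitrary. Our shift starts from a positive value. If $X(0)=0$ is preferred, one may replace $X$ by $\min\{t,1\}X(t)$, which affects neither \eqref{reg} nor \eqref{lim}.
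\end{remark}

\subsection{Idea of proof}

We work with $(\rho,\bu)$ throughout and use no lemma of \cite{KKL}. Apart from standard facts about Sobolev spaces, we quote only the local existence theorem, which \cite{KKL} also quotes. There are three energy estimates.

\smallskip
\emph{1. Relative entropy} (Lemma \ref{lem:zero}). We use the Eulerian form of $a$-contraction from \cite{KOW}, with a weight of the size used in \cite{KMV}. With this weight, all interior errors are small multiples of the good terms by pointwise Taylor expansion. Averaging over $\T^2$ reduces the main term to the one-dimensional Poincar\'e inequality of \cite{KV21}. This estimate closes by itself.

\smallskip
\emph{2. Density gradient} (Lemma \ref{lem:key}). Up to small errors,
\[
\nu\nabla(\phi_t+\bu\cdot\nabla\phi)+\nabla\phi+\psi_t+\mu\curl\curl\psi=0.
\]
This combination of the two equations is classical \cite{Ka68,MN83,BD03}. When it is tested with $\nabla\phi$, the last term becomes a boundary integral of size $\int_\Gamma|\nabla\psi||\nabla\phi|$. Such an integral also occurs in \cite[Section 5]{KKL}, where it is controlled by a separate tangential estimate that uses the sign of $u_-$. We observe that the transport term in the very same identity supplies $\frac\nu2|u_-|\int_\Gamma|\nabla\phi|^2$. After Young's inequality only lower order traces of $\psi$ remain. No boundary condition on the perturbation is needed, so the inequality applies unchanged to every first derivative of $(\phi,\psi)$, including the normal one. It replaces the tangential, mixed and normal energy estimates of \cite[Section 6]{KKL}.

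\smallskip
\emph{3. Time derivative} (Lemma \ref{lem:vel}). We estimate $\bu_t+\sigma\tu'e_1$, corrected so as to vanish on $\Gamma$, in place of $\psi_t$. This quantity does not contain $\dot X$. Hence its equation does not contain $\ddot X$, and its energy identity has no boundary term. An elliptic estimate then gives $\nabla^2\psi$ and $\nabla^3\psi$.

\smallskip
Finally, the profile has to stay away from $\Gamma$. If $u_++\sqrt{p'(\rho_+)}=0$, then $\sigma$ is only of the order of the shock strength $\delta$, and a bound $|\dot X|\le C\e$ with $\e$ independent of $\delta$ does not suffice. We use the $L^2$ bound on $\dot X$ instead. Moving the profile a distance $\theta^2/\delta^2$ into $\Omega$ costs only about $\sqrt2\,\theta$ in $L^2$, and we show that the profile cannot travel all the way back. This covers the transonic case and every $\beta\ge0$ at once.

\section{Reformulation of the main result}

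Let $c_+=\sqrt{p'(\rho_+)}$. We replace $(\rho,\bu)$ by $(\rho/\rho_+,\bu/c_+)(t/c_+,x)$ and divide $\mu,\lambda$ by $\rho_+c_+$. It then suffices to prove Theorem \ref{thm} when
\[
\rho_+=1,\qquad p(\rho)=\rho^\gamma/\gamma,\qquad -1\le u_+<0.
\]
Translating the profile only adds a constant to $X$, so we assume $\tu(0)=(u_-+u_+)/2$. Set
\[
\delta:=u_--u_+,\qquad \kappa:=\frac{\gamma+1}2,\qquad m:=-\tu',\qquad \tp:=p(\trho).
\]
We write $U=(\rho,\bu)$, $\tU=(\trho,\tu e_1)$ and $U_\pm=(\rho_\pm,\bu_\pm)$. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$, and integrals without a domain are over $\Omega$. The positive constants $c,C$ and those in $O(\cdot)$ depend only on $\gamma,\mu,\lambda,u_+$. The shock is always so weak that $u_-\le u_+/2$.

For a $C^1$ function $X$, put $s(t):=\beta+\sigma t+X(t)$. All functions of the profile are evaluated at $x_1-s(t)$. The perturbation \eqref{pert} is $W:=(\phi,\psi)=U-\tU$, and
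\begin{equation}\label{bc}
\psi|_\Gamma=b(t)e_1,\qquad b(t):=u_--\tu(-s(t)).
\end{equation}
With $j:=\sigma-u_+$, the equations \eqref{VS} become
\begin{equation}\label{VS2}
\trho(\sigma-\tu)=j,\qquad \pa_1\tp-\nu\tu''=j\tu'.
\end{equation}
Let $D_t:=\pa_t+\bu\cdot\nabla$. Then $D_t\tU=(\tu-\sigma+\psi_1-\dot X)\tU'$, and in particular
\begin{equation}\label{Dtrho}
D_t\trho=-\trho\tu'+(\psi_1-\dot X)\trho'.
\end{equation}
Subtracting from \eqref{NS}, and writing $p=p(\rho)$, we obtain
\begin{equation}\label{PE}
\begin{cases}
D_t\phi+\rho\dv\psi=(\dot X-\psi_1)\trho'-\phi\tu',\\
\rho D_t\psi+\nabla(p-\tp)-L\psi=\big(\rho(\dot X-\psi_1)+(\sigma-\tu)\phi\big)\tu'e_1.
\end{cases}
\end{equation}

\section{Preliminaries}

\subsection{Estimates on the viscous shock}

The following properties are well known. We include the proof because the constant $\kappa$ matters.

\begin{lemma}\label{lem:shock}
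If $\rho_--1$ is small, then
\begin{equation}\label{speed}
\rho_--1=\delta+O(\delta^2),\qquad \sigma=u_++1+\tfrac12\kappa\delta+O(\delta^2).
\end{equation}
The normalized profile exists, is unique, and satisfies
\begin{gather}
\nu m=(\kappa+O(\delta))(u_--\tu)(\tu-u_+),\qquad 0<m\le C\delta^2,\qquad \int_\R m=\delta,\label{logistic}\\
\trho'=-(1+O(\delta))m,\qquad |\tU''|+|\tU'''|\le C\delta m,\label{der}\\
|\tU(\xi)-U_\pm|\le C\delta e^{-c\delta|\xi|}\qquad\text{for }\pm\xi\ge0.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{RH}, $j=\rho_-(\sigma-u_-)$ and $j\delta=p(\rho_-)-p(1)$. Thus $j>0$, $\delta=j(1-1/\rho_-)$, and
\[
j^2=\rho_-\frac{p(\rho_-)-p(1)}{\rho_--1}=1+\kappa(\rho_--1)+O((\rho_--1)^2).
\]
This gives \eqref{speed}. By \eqref{VS2}, the profile is determined by $\trho=j/(\sigma-\tu)$ and
\[
\nu\tu'=\Phi(\tu),\qquad \Phi(y):=p\Big(\frac j{\sigma-y}\Big)-p(1)-j(y-u_+).
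\]
We have $\Phi(u_\pm)=0$ and $\Phi''(y)=(\gamma+1)j^\gamma(\sigma-y)^{-\gamma-2}=2\kappa+O(\delta)$ on $[u_+,u_-]$. On that interval, therefore, $\Phi(y)=-(\kappa+O(\delta))(u_--y)(y-u_+)$ and $\Phi'=O(\delta)$. Existence, uniqueness and \eqref{logistic} follow, and differentiation gives \eqref{der}. For $\pm\xi\ge0$ we have $m\ge c\delta|\tu-u_\pm|$, which yields \eqref{tail}.
\end{proof}

\subsection{Useful inequalities}

We use the embeddings $H^1(\Omega)\subset L^3\cap L^6$ and $H^2(\Omega)\subset L^\infty$, and the standard product, trace and interpolation inequalities
\begin{gather}
\|vw\|_{H^k}\le C\|v\|_{H^2}\|w\|_{H^k}\quad(k=0,1,2),\qquad \|w\|_\Gamma^2\le2\|w\|\|\pa_1w\|,\label{prod}\\
\|w\|_{H^1}^2\le C\|w\|\|w\|_{H^2},\qquad \|w\|_{L^\infty}\le C\|w\|^{1/4}\|w\|_{H^2}^{3/4}.\label{interp}
\end{gather}
Fix $\chi\in C_c^\infty(\{y\in\R^3:y_1>0\})$ with integral one, and let $J_nw(x):=\int_{\R^3}\chi(y)w(x+y/n)\,dy$. This mollifier uses only values of $w$ in $\Omega$ and commutes with derivatives. Friedrichs' lemma \cite{F44} states that, for $v\in W^{1,\infty}$ and $w\in L^2$,
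\begin{equation}\label{Fried}
\|vJ_nw-J_n(vw)\|_{H^1}\le C\|v\|_{W^{1,\infty}}\|w\|,\qquad \lim_{n\to\infty}\|vJ_nw-J_n(vw)\|_{H^1}=0.
\end{equation}

For a vector field $v$, let $\cV(v):=\mu\|\nabla v\|^2+(\mu+\lambda)\|\dv v\|^2$. The next lemma is the Poincar\'e inequality of \cite[Lemma 2.9]{KV21}, applied to a transverse mean.

\begin{lemma}\label{lem:poin}
For $\psi\in H^1(\Omega;\R^3)$ and any position $s$ of the profile, with $b=u_--\tu(-s)$,
\[
\kappa\int m\psi_1^2\le\frac\kappa{\delta-b}\Big(\int m\psi_1\Big)^2+\Big(\frac12+C\delta\Big)\cV(\psi).
\]
\end{lemma}

\begin{proof}
Let $w(x_1):=\int_{\T^2}\psi_1\,dx'$. Since $\pa_1w$ is the mean over $\T^2$ of both $\pa_1\psi_1$ and $\dv\psi$, we have $\nu\|\pa_1w\|^2\le\cV(\psi)$. The Poincar\'e inequality on $\T^2$ gives
\[
\int m\psi_1^2=\int mw^2+\int m(\psi_1-w)^2\le\int mw^2+C\delta^2\cV(\psi).
\]
Regard $w$ as a function of $y=\tu\in I:=(u_+,u_--b)$, so that $|dy|=m\,dx_1$ and $|I|=\delta-b$. By the Cauchy--Schwarz inequality and Fubini's theorem,
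\begin{align*}
\int_Iw^2dy-\frac1{|I|}\Big(\int_Iw\,dy\Big)^2
&=\frac1{|I|}\iint_{y_1<y_2}|w(y_2)-w(y_1)|^2dy_1dy_2\\
&\le\frac1{|I|}\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}w_y^2\,dy\,dy_1dy_2\\
&=\frac12\int_I(y-u_+)(u_--b-y)w_y^2\,dy.
\end{align*}
By \eqref{logistic} and $b>0$, the last expression is at most $(\frac12+C\delta)\frac\nu\kappa\|\pa_1w\|^2$.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $k\in\{0,1\}$, and let $v\in H^{k+2}(\Omega;\R^3)$ be constant on $\Gamma$. Then $\|\nabla^{k+2}v\|\le C\|\nabla^kLv\|$.
\end{lemma}

\begin{proof}
For $i=2,3$, the field $\pa_iv$ vanishes on $\Gamma$. Integration by parts, justified by mollifying in $x'$, gives $\cV(\pa_iv)=\int Lv\cdot\pa_i^2v$. Hence $\mu\|\nabla\pa_iv\|\le\|Lv\|$. The expression $Lv-\operatorname{diag}(\nu,\mu,\mu)\pa_1^2v$ contains only the derivatives just bounded, so the case $k=0$ follows. For $k=1$, apply this case to $\pa_2v$ and $\pa_3v$, and read off $\pa_1^3v$ from $\pa_1Lv$.
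\end{proof}

\section{Main proposition for the proof of Theorem \ref{thm}}

\subsection{Local existence}

\begin{proposition}[Kagei--Kawashima \cite{KKloc}]\label{prop:loc}
Let $u_-<0$. For each $M\ge1$ there is $T>0$ such that, if
\[
\|(\rho_0,\bu_0)-U_+\|_{H^2}\le M,\qquad \rho_0\ge1/M,\qquad \bu_0|_\Gamma=\bu_-,
\]
then \eqref{NS} has a unique strong solution on $[0,T]$.
\end{proposition}

The result in \cite{KKloc} is not formulated with periodic transverse variables. Periodicity changes nothing in the usual iteration, which we recall in Appendix \ref{app}.

\subsection{Construction of the weight and the shift}

With a constant $\Lambda\ge1$, to be fixed in Section \ref{sec:zero} independently of $\delta$, define
\[
a:=1+\Lambda(u_--\tu).
\]
Then $1\le a\le1+\Lambda\delta$, $\pa_1a=\Lambda m$ and $a_t=-(\sigma+\dot X)\Lambda m$. The shift solves
\begin{equation}\label{shift}
\dot X=\frac\kappa\delta\int m\psi_1.
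\end{equation}
For a strong solution, the right side is continuous in $t$ and globally Lipschitz in $X$, because $u_1$ and $\tu$ are bounded and $m^2,m'\in L^1(\R)$. So each value of $X(0)$ determines a unique $C^1$ shift for as long as the solution exists. Set
\[
\cG:=\int m|W|^2,\qquad \cD:=\cG+\|\nabla\phi\|_{H^1}^2+\|\nabla\psi\|_{H^2}^2.
\]
Since $\int m\le\delta$,
\begin{equation}\label{Xbound}
|\dot X|\le\kappa\|\psi\|_{L^\infty},\qquad \delta|\dot X|^2\le\kappa^2\cG.
\end{equation}

\subsection{Main proposition for the a priori estimates}

\begin{proposition}\label{prop:main}
There are $\e\in(0,1)$ and $C_0\ge1$, depending only on $\gamma,\mu,\lambda,u_+$, with the following property. Let $U$ be a strong solution on $[0,T]$, let $X$ solve \eqref{shift}, and assume that
\begin{equation}\label{apriori}
\delta\le\e,\qquad \|W(t)\|_{H^2}\le\e,\qquad b(t)\le\delta^2\qquad(0\le t\le T).
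\end{equation}
Then, for $0\le t\le T$,
\begin{gather}
\|W(t)\|_{H^2}^2+\int_0^t\big(\cD+\|W_t\|_{H^1}^2\big)d\tau\le C_0\Big(\|W(0)\|_{H^2}^2+\int_0^tb\,d\tau\Big),\label{main1}\\
\frac\delta\kappa\int_0^t|\dot X|^2d\tau\le\frac34\|W(0)\|^2+C_0\int_0^tb\,d\tau.\label{main2}
\end{gather}
\end{proposition}

We take $\e$ so small that the first two conditions in \eqref{apriori} imply $\frac12\le\rho\le2$. The proposition is proved in Sections \ref{sec:zero}--\ref{sec:end}.

\subsection{Global existence and long-time behavior}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $\theta>0$ by $12C_0\theta^2=\e^2$, and choose
\[
X(0)=\ell:=\theta^2/\delta^2.
\]
Below, $\delta_0$ and $\e_0$ are taken small in terms of $\theta$.

Let $U^y$ be the step function equal to $U_-$ for $x_1<y$ and to $U_+$ for $x_1>y$. By \eqref{data}, \eqref{speed} and \eqref{tail}, at $t=0$ we have
\[
\|U-U^\beta\|\le\e_0,\qquad \|U^\beta-U^{\beta+\ell}\|=|U_+-U_-|\sqrt\ell\le\sqrt2\,\theta+C\delta,\qquad \|U^{\beta+\ell}-\tU\|\le C\sqrt\delta.
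\]
Also $\|\nabla W(0)\|_{H^1}\le\e_0+C\delta^{3/2}$. Thus $\|W(0)\|_{H^2}\le\sqrt2\,\theta+C(\e_0+\sqrt\delta)$, and we may assume that
\begin{equation}\label{init}
\|W(0)\|_{H^2}^2+\delta\le3\theta^2,\qquad \frac58\Big(\frac34\|W(0)\|^2+C_0\delta\Big)\le\frac{19}{20}\theta^2.
\end{equation}
The second inequality is possible because $\frac58\cdot\frac34\cdot2=\frac{15}{16}<\frac{19}{20}$.

Proposition \ref{prop:loc} gives a unique strong solution on a maximal interval $[0,T_*)$. The inequalities
\begin{equation}\label{boot}
\|W(t)\|_{H^2}\le\e,\qquad s(t)\ge\frac{\ell+\delta t}{40}
\end{equation}
are strict at $t=0$. Suppose that they hold on $[0,T]$. By \eqref{tail},
\[
b(t)\le C\delta\exp(-c\theta^2/\delta-c\delta^2t).
\]
For $\delta_0$ small, this gives $b\le\delta^2$ and $\int_0^Tb\,d\tau\le\delta$. So Proposition \ref{prop:main} applies, and \eqref{main1} and \eqref{init} yield $\|W(t)\|_{H^2}\le\e/2$. Next, Young's inequality, \eqref{speed} and $u_++1\ge0$ give
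\[
\dot s=\sigma+\dot X\ge\sigma-\frac25\kappa\delta-\frac5{8\kappa\delta}|\dot X|^2\ge\frac\delta{20}-\frac5{8\kappa\delta}|\dot X|^2.
\]
Integrating, and using \eqref{main2} and \eqref{init}, we get
\[
s(t)\ge\beta+\ell+\frac{\delta t}{20}-\frac{19}{20}\frac{\theta^2}{\delta^2}\ge\frac{\ell+\delta t}{20}.
\]
Both bounds in \eqref{boot} have improved, so by continuity they hold on $[0,T_*)$. By \eqref{Xbound}, $X$ is Lipschitz. If $T_*$ were finite, $s$ and hence $\|U-U_+\|_{H^2}$ would stay bounded, with $\rho\ge\frac12$, and Proposition \ref{prop:loc} would extend the solution. Therefore $T_*=\infty$, and \eqref{main1} gives \eqref{reg}.

By \eqref{reg}, the function $\|\nabla W(t)\|^2$ and its derivative are integrable on $(0,\infty)$, so $\|\nabla W(t)\|\to0$. Let $\overline W$ be the mean of $W$ over $\T^2$. The one-dimensional Sobolev inequality, \eqref{interp} and the Poincar\'e inequality on $\T^2$ give
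\[
\|\overline W\|_{L^\infty}^2\le2\|W\|\|\nabla W\|,\qquad \|W-\overline W\|_{L^\infty}\le C\|\nabla W\|^{1/4}\|W\|_{H^2}^{3/4}.
\]
Together with \eqref{Xbound}, this proves \eqref{lim}.
\end{proof}

In Sections \ref{sec:zero}--\ref{sec:end} we assume the hypotheses of Proposition \ref{prop:main}, with $\e$ small, and write
\[
\cI(t):=\|W(0)\|_{H^2}^2+\int_0^tb\,d\tau.
\]
Note that $|W|+|\dot X|\le C\e$ pointwise.

\section{Zeroth order estimates}\label{sec:zero}

The relative pressure and the relative entropy are
\[
P:=p-\tp-p'(\trho)\phi,\qquad \eta:=\frac\rho2|\psi|^2+\frac P{\gamma-1}=\Big(\frac12+O(\e)\Big)|W|^2.
\]

\begin{lemma}\label{lem:zero}
For a suitable $\Lambda$ and all small $\e$,
\begin{equation}\label{zero}
\frac d{dt}\int a\eta+\frac{3\delta}{4\kappa}|\dot X|^2+c\big(\cG+\|\nabla\psi\|^2\big)\le Cb.
\end{equation}
Consequently \eqref{main2} holds, and
\begin{equation}\label{zero2}
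\|W(t)\|^2+\int_0^t\big(\cG+\|\nabla\psi\|^2\big)d\tau\le C\cI(t).
\end{equation}
\end{lemma}

The proof occupies this section. We assume $\Lambda\e\le1$. Until $\Lambda$ is fixed, the constants do not depend on it.

\subsection{Computation of the weighted relative entropy}

Let $\cT w:=w_t+\dv(w\bu)$, so that $\cT(\rho w)=\rho D_tw$. We have $P=p-\rho p'(\trho)+(\gamma-1)\tp$ and
\[
\cT p=-(\gamma-1)p\dv\bu,\qquad \cT(\rho p'(\trho))=(\gamma-1)\frac\rho\trho D_t\tp,\qquad \cT\tp=D_t\tp+\tp\dv\bu.
\]
Hence, by \eqref{Dtrho},
\[
\frac{\cT P}{\gamma-1}=-(p-\tp)\dv\bu-\frac\phi\trho D_t\tp=-(p-\tp)\dv\psi+mP+(\dot X-\psi_1)\frac\phi\trho\pa_1\tp.
\]
Add the scalar product of $\eqref{PE}_2$ with $\psi$. Since $(\sigma-\tu)\tu'=(\pa_1\tp-\nu\tu'')/\trho$ by \eqref{VS2}, the result is
\[
\cT\eta+\dv((p-\tp)\psi)=\psi\cdot L\psi+m(\rho\psi_1^2+P)+\dot X\Big(\rho\psi_1\tu'+\frac\phi\trho\pa_1\tp\Big)-\frac\nu\trho\phi\psi_1\tu''.
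\]
Multiply by $a$ and integrate. With $N:=\mu\psi\cdot\pa_1\psi+(\mu+\lambda)\psi_1\dv\psi$ and $\cV:=\cV(\psi)$, and using $a\ge1$ in the viscous term, we find
\begin{equation}\label{entropy}
\begin{aligned}
\frac d{dt}\int a\eta+\cV\le{}&\Lambda\int m\big((u_1-\sigma-\dot X)\eta+(p-\tp)\psi_1\big)+\int am(\rho\psi_1^2+P)\\
&+\dot X\int a\Big(\rho\psi_1\tu'+\frac\phi\trho\pa_1\tp\Big)-\int\Big(\Lambda mN+\frac{a\nu}\trho\phi\psi_1\tu''\Big)\\
&+\int_\Gamma a\big(u_-\eta+(p-\tp)\psi_1-N\big).
\end{aligned}
\end{equation}

\subsection{Estimate of the boundary and remainder terms}

On $\Gamma$ we have $u_-\eta\le0$ and $|\psi|=b$. By the trace inequality, the boundary integral in \eqref{entropy} is at most $Cb\|W\|_{H^2}\le Cb$. By \eqref{logistic} and \eqref{der}, the integral before it is bounded in absolute value by
\[
C\Lambda\delta\sqrt{\cG\cV}+C\delta\cG\le C\Lambda\e(\cG+\cV).
\]

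\subsection{Estimate of the main part}

Put
\[
q:=\psi-\phi e_1,\qquad \cQ:=\int m|q|^2,\qquad \cS:=\int m\psi_1^2,\qquad \cZ:=\frac\delta\kappa|\dot X|^2=\dot X\int m\psi_1.
\]
Then $\phi=\psi_1-q_1$ and $\cG\le3\cS+2\cQ$. By \eqref{speed}, $u_1-\sigma-\dot X=-1+O(\e)$. Taylor expansion at $\rho=1$ and \eqref{der} give
\begin{align*}
(u_1-\sigma-\dot X)\eta+(p-\tp)\psi_1&=-\tfrac12|q|^2+O(\e|W|^2),\\
a(\rho\psi_1^2+P)&=\psi_1^2+\tfrac{\gamma-1}2\phi^2+O(\Lambda\e|W|^2)\\
&=\kappa\psi_1^2+O(|q||W|+\Lambda\e|W|^2),\\
a\Big(\rho\psi_1\tu'+\frac\phi\trho\pa_1\tp\Big)&=-m\big(2\psi_1+O(|q|+\Lambda\e|W|)\big).
\end{align*}
By \eqref{Xbound}, $|\dot X|\int m|w|\le\kappa\sqrt{\cG}\,(\int m|w|^2)^{1/2}$ for every $w$. Thus \eqref{entropy} becomes
\begin{equation}\label{entropy2}
\frac d{dt}\int a\eta\le(\kappa\cS-2\cZ-\cV)-\frac\Lambda2\cQ+C\sqrt{\cG\cQ}+C\Lambda\e(\cG+\cV)+Cb.
\end{equation}
Since $b\le\delta^2$, Lemma \ref{lem:poin} gives $\kappa\cS\le(1+C\delta)(\cZ+\frac12\cV)$. For small $\e$ it follows that $\frac65\kappa\cS\le\frac54\cZ+\frac58\cV$. As $\kappa>1$,
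\[
\kappa\cS-2\cZ-\cV\le-\frac15\cS-\frac34\cZ-\frac38\cV\le-\frac1{15}\cG+\frac2{15}\cQ-\frac34\cZ-\frac38\cV.
\]
Insert this in \eqref{entropy2} and apply Young's inequality to $\sqrt{\cG\cQ}$:
\[
\frac d{dt}\int a\eta+\frac34\cZ+\frac1{30}\cG+\frac38\cV\le\Big(C-\frac\Lambda2\Big)\cQ+C\Lambda\e(\cG+\cV)+Cb.
\]
Now fix $\Lambda$ so that the coefficient of $\cQ$ is negative, and then take $\e$ small. This proves \eqref{zero}. For small $\e$ we also have $\frac14|W|^2\le a\eta\le\frac9{16}|W|^2$. Integrating \eqref{zero} in time therefore gives \eqref{main2} and \eqref{zero2}. \qed

\section{Higher order estimates}

All the estimates of this section are expressed in terms of
\[
\cR(t):=\cI(t)+\|\psi(t)\|_{H^1}^2+\int_0^t\big(\e\cD+\|\nabla\psi\|_{H^1}\|\nabla\psi\|_{H^2}\big)d\tau.
\]
Apart from $\cI$, its terms are small or of lower order. They will be absorbed in Section \ref{sec:end}.

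\subsection{Useful estimates}

We first freeze the density in the coefficients of \eqref{PE}.

\begin{lemma}\label{lem:frozen}
We have
\begin{equation}\label{frozen}
D_t\phi+\dv\psi=f,\qquad D_t\psi+\nabla\phi-L\psi=g,\qquad \|f\|_{H^2}+\|g\|_{H^1}\le C\e\sqrt{\cD}.
\end{equation}
In particular, $\|W_t\|_{H^1}^2\le C\cD$.
\end{lemma}

\begin{proof}
By \eqref{PE},
\begin{align*}
f&=(1-\rho)\dv\psi+\big[(\dot X-\psi_1)\trho'-\phi\tu'\big],\\
g&=\Big(1-\frac{p'(\rho)}\rho\Big)\nabla\phi+\Big(\frac1\rho-1\Big)L\psi
+\Big[(\dot X-\psi_1)\tu'+\frac{(\sigma-\tu)\phi\tu'-(p'(\rho)-p'(\trho))\trho'}\rho\Big]e_1.
\end{align*}
For smooth $F$, we have $\|F(\rho)-F(\trho)\|_{H^2}+\|F(\trho)-F(1)\|_{W^{2,\infty}}\le C\e$. By \eqref{prod}, multiplication by $F(\rho)-F(1)$ has norm at most $C\e$ on $H^1$ and on $H^2$. This bounds the terms outside the brackets.

By \eqref{der}, the first bracket with its derivatives up to order two, and the second with its first derivatives, are bounded pointwise by $Cm(|\dot X|+|W|+|\nabla W|+|\nabla^2W|)$. By \eqref{logistic} and \eqref{Xbound}, this function has $L^2$ norm at most $C\delta\sqrt{\cD}$. The last assertion follows from \eqref{frozen}, since multiplication by $\bu=\psi+\tu e_1$ is bounded on $H^1$.
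\end{proof}

\subsection{$H^2$ estimate of $\rho-\trho$}

The next lemma is the main step. It imposes no boundary condition on $r$ or $v$.

\begin{lemma}\label{lem:key}
Let $r,v\in C([0,T];H^1)$, with $v\in L^2(0,T;H^2)$, solve
\begin{equation}\label{lin}
D_tr+\dv v=f_*,\qquad v_t+\nabla r-Lv=g_*,
\end{equation}
where $f_*\in L^2(0,T;H^1)$ and $g_*\in L^2(0,T;L^2)$. Then
\begin{equation}\label{key}
\begin{aligned}
&\Big[\int\Big(\frac\nu2|\nabla r|^2+v\cdot\nabla r\Big)\Big]_0^t+\frac12\int_0^t\|\nabla r\|^2d\tau\\
&\quad\le C\int_0^t\Big(\|\nabla v\|^2+\|v\|_\Gamma^2+\|\nabla v\|_\Gamma^2+\|f_*\|_{H^1}^2+\|g_*\|^2+\|\nabla\bu\|_{L^\infty}\|\nabla r\|^2\Big)d\tau.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $r$ and $v$ are smooth in $x$. Apply $\nu\nabla$ to the first equation and add the second. The terms $\nu\nabla\dv v$ cancel:
\[
\nu\nabla D_tr+\nabla r+v_t+\mu\curl\curl v=\nu\nabla f_*+g_*.
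\]
We test this with $\nabla r$. The outer normal on $\Gamma$ is $-e_1$, and $\bu=-|u_-|e_1$ there, so
\begin{align*}
\int\nabla D_tr\cdot\nabla r&=\frac12\frac d{dt}\|\nabla r\|^2+\frac{|u_-|}2\|\nabla r\|_\Gamma^2+O\big(\|\nabla\bu\|_{L^\infty}\|\nabla r\|^2\big),\\
\int v_t\cdot\nabla r&=\frac d{dt}\int v\cdot\nabla r+\int r_t\dv v+\int_\Gamma r_tv_1,\\
\int\curl\curl v\cdot\nabla r&=\int\dv(\curl v\times\nabla r)=-\int_\Gamma(\curl v\times\nabla r)\cdot e_1.
\end{align*}
The first equation in \eqref{lin} gives $|r_t|\le C(|\nabla r|+|\nabla v|+|f_*|)$, both in $\Omega$ and on $\Gamma$. Consequently
\begin{align*}
&\frac d{dt}\int\Big(\frac\nu2|\nabla r|^2+v\cdot\nabla r\Big)+\|\nabla r\|^2+\frac{\nu|u_-|}2\|\nabla r\|_\Gamma^2\\
&\quad\le C\|\nabla r\|\big(\|\nabla v\|+\|\nabla f_*\|+\|g_*\|\big)+C\|\nabla r\|_\Gamma\big(\|v\|_\Gamma+\|\nabla v\|_\Gamma\big)\\
&\qquad+C\big(\|\nabla v\|^2+\|v\|_\Gamma^2+\|\nabla v\|_\Gamma^2+\|f_*\|_{H^1}^2+\|\nabla\bu\|_{L^\infty}\|\nabla r\|^2\big).
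\end{align*}
Since $|u_-|\ge|u_+|/2>0$, Young's inequality gives \eqref{key}.

In general, $(J_nr,J_nv)$ solves \eqref{lin} with right sides
\[
J_nf_*+\bu\cdot J_n\nabla r-J_n(\bu\cdot\nabla r)\qquad\text{and}\qquad J_ng_*.
\]
Since $\bu\in L^2(0,T;W^{1,\infty})$, \eqref{Fried} and dominated convergence show that the first one tends to $f_*$ in $L^2(0,T;H^1)$. No trace of $\nabla r$ occurs in \eqref{key}, so every term there passes to the limit.
\end{proof}

\begin{lemma}\label{lem:dens}
For $0\le t\le T$,
\[
\|\nabla\phi(t)\|_{H^1}^2+\int_0^t\|\nabla\phi\|_{H^1}^2d\tau\le C\cR(t).
\]
\end{lemma}

\begin{proof}
Let $\pa^\alpha$ be any spatial derivative with $|\alpha|\le1$. By \eqref{frozen}, $(r,v)=\pa^\alpha(\phi,\psi)$ solves \eqref{lin} with
\[
f_*=\pa^\alpha f-[\pa^\alpha,\bu\cdot\nabla]\phi,\qquad g_*=\pa^\alpha(g-\bu\cdot\nabla\psi).
\]
The commutator is zero if $\alpha=0$ and equals $\pa^\alpha\bu\cdot\nabla\phi$ otherwise. By \eqref{prod} and \eqref{apriori},
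\[
\|[\pa^\alpha,\bu\cdot\nabla]\phi\|_{H^1}+\|\nabla\bu\|_{L^\infty}\|\nabla r\|\le C\big(\delta^2+\|\nabla\psi\|_{H^2}\big)\|\nabla\phi\|_{H^1}\le C\e\sqrt{\cD}.
\]
So the last three terms on the right of \eqref{key} are at most $C(\e\cD+\|\nabla\psi\|_{H^1}^2)$. By \eqref{bc} and the trace inequality, the first three are at most $C(b^2+\|\nabla\psi\|_{H^1}\|\nabla\psi\|_{H^2})$. Finally, $|\int v\cdot\nabla r|\le\frac\nu4\|\nabla r\|^2+C\|\psi\|_{H^1}^2$. Summing \eqref{key} over $\alpha$ proves the lemma.
\end{proof}

\subsection{$H^2$ estimate of $\bu-\tu e_1$}

\begin{lemma}\label{lem:vel}
For $0\le t\le T$,
\[
\|\nabla^2\psi(t)\|^2+\int_0^t\|\nabla^3\psi\|^2d\tau\le C\cR(t).
\]
\end{lemma}

\begin{proof}
Let $\cD_1:=\cG+\|\nabla\phi\|^2+\|\nabla\psi\|_{H^1}^2+b^2$. By Lemmas \ref{lem:zero} and \ref{lem:dens},
\begin{equation}\label{known}
\|W(t)\|_{H^1}^2+\int_0^t\big(\cD_1+\|\nabla^2\phi\|^2\big)d\tau\le C\cR(t).
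\end{equation}
Define
\[
\zeta:=\sigma\tu'(-s(t))e^{-x_1}e_1,\qquad z:=\bu_t+\sigma\tu'e_1-\zeta=\psi_t-\dot X\tu'e_1-\zeta.
\]
Since $\bu_t=0$ on $\Gamma$, we have $z\in L^2(0,T;H_0^1)$. By \eqref{logistic} and \eqref{der}, $|\zeta|+|\nabla\zeta|+|\zeta_t|\le Cbe^{-x_1}$. Hence \eqref{PE} and \eqref{Xbound} give
\begin{equation}\label{Wt}
\|W_t\|+\|\psi_t-z\|_{H^1}+\|z\|\le C\sqrt{\cD_1}.
\end{equation}
In terms of $z$, the equation $\eqref{PE}_2$ reads
\begin{equation}\label{zeq}
\rho z=L\psi-\nabla(p-\tp)-\rho\bu\cdot\nabla\psi+h,\qquad h:=\big((\sigma-\tu)\phi-\rho\psi_1\big)\tu'e_1-\rho\zeta.
\end{equation}
In particular $z\in C([0,T];L^2)$. Since $b=\|\psi\|_\Gamma\le\|\psi\|_{H^1}$, we also have
\begin{equation}\label{zL}
\|\rho z-L\psi\|\le C\|W\|_{H^1}.
\end{equation}

Equation \eqref{zeq} does not contain $\dot X$. Differentiating it in time, in the sense of distributions, gives $(\rho z)_t-Lz=K$, where
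\[
K=L(\psi_t-z)-\nabla(p-\tp)_t-\sum_{k=1}^3\pa_k(\rho u_k\psi_t)+\big[\dv(\rho\bu)\psi_t-(\rho\bu)_t\cdot\nabla\psi+h_t\big].
\]
We have $|(p-\tp)_t|\le C(|\phi_t|+m|\phi|)$. So, by \eqref{Wt}, the first three terms of $K$ have $H^{-1}$ norm at most $C\sqrt{\cD_1}$. Since $|\tU_t|+|\nabla\tU|\le Cm$, the bracket is bounded pointwise by
\[
C|\nabla W||W_t|+C\big(|W_t|+|\nabla W|+m|W|+be^{-x_1}\big).
\]
The second group has $L^2$ norm at most $C\sqrt{\cD_1}$. The product has norm at most $C\|\nabla W\|_{L^3}\|W_t\|\le C\sqrt{\cD_1}$ in $L^{6/5}\subset H^{-1}$. Thus $\|K\|_{H^{-1}}\le C\sqrt{\cD_1}$.

Multiplication by $\rho^{\pm1/2}$ is bounded on $H_0^1$ and on $H^{-1}$, and $\|\rho_t\|_{L^3}=\|\dv(\rho\bu)\|_{L^3}\le C$. Therefore $\sqrt\rho\,z\in L^2(0,T;H_0^1)$, and its time derivative $\rho^{-1/2}(Lz+K-\frac12\rho_tz)$ lies in $L^2(0,T;H^{-1})$. The usual energy identity \cite[Section 5.9]{Evans} applies and gives
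\[
\frac12\frac d{dt}\int\rho|z|^2+\cV(z)=\langle K,z\rangle-\frac12\int\rho_t|z|^2\le C\sqrt{\cD_1}\,\|z\|_{H^1}\le\frac\mu2\|\nabla z\|^2+C\cD_1.
\]
By \eqref{zL}, $\|z(0)\|\le C\|W(0)\|_{H^2}$. With \eqref{known} we conclude that
\begin{equation}\label{zest}
\|z(t)\|^2+\int_0^t\|\nabla z\|^2d\tau\le C\cR(t).
\end{equation}

Since $\psi$ is constant on $\Gamma$, Lemma \ref{lem:ell} applies to it. Using \eqref{zL} for $L\psi$, and \eqref{frozen} and \eqref{Wt} for $\nabla L\psi$, we obtain
\[
\|\nabla^2\psi\|\le C\big(\|z\|+\|W\|_{H^1}\big),\qquad
\|\nabla^3\psi\|^2\le C\big(\|\nabla z\|^2+\cD_1+\|\nabla^2\phi\|^2+\e^2\cD\big).
\]
The lemma follows from \eqref{known} and \eqref{zest}.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:end}

The estimate \eqref{main2} was proved in Lemma \ref{lem:zero}. Fix $t$, and let
\[
\cA:=\|W(t)\|_{H^2}^2+\int_0^t\cD\,d\tau,
\]
which is finite for a strong solution. Lemmas \ref{lem:zero}, \ref{lem:dens} and \ref{lem:vel} give $\cA\le C\cR$. (The term $\int_0^t\|\nabla^2\psi\|^2d\tau$ is bounded by $\cR$ by definition.) By \eqref{interp}, H\"older's inequality and \eqref{zero2},
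\begin{gather*}
\|\psi(t)\|_{H^1}^2\le C\cI^{1/2}\cA^{1/2},\\
\int_0^t\|\nabla\psi\|_{H^1}\|\nabla\psi\|_{H^2}\,d\tau\le C\int_0^t\|\nabla\psi\|^{1/2}\|\nabla\psi\|_{H^2}^{3/2}\,d\tau\le C\cI^{1/4}\cA^{3/4}.
\end{gather*}
Hence
\[
\cA\le C\big(\cI+\e\cA+\cI^{1/2}\cA^{1/2}+\cI^{1/4}\cA^{3/4}\big).
\]
For small $\e$, Young's inequality gives $\cA\le C\cI$. Since $\|W_t\|_{H^1}^2\le C\cD$ by Lemma \ref{lem:frozen}, this proves \eqref{main1}. \qed

\appendix
\section{Local existence with periodic transverse variables}\label{app}

We recall the standard iteration behind Proposition \ref{prop:loc}. It uses only the linear theory of transport equations and of parabolic systems with Dirichlet data. Time norms are taken over $(0,T)$ with $T\le1$. The constants $C_M$ depend on $M$, and the constants $C_R$ on $M$ and $R$. Let $\mathcal B$ be the set of vector fields $v$ with $v(0)=\bu_0$, $v|_\Gamma=\bu_-$ and
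\[
\|v-\bu_+\|_{L^\infty H^2\cap L^2H^3}+\|v_t\|_{L^2H^1}\le R.
\]
For large $R$ it contains the solution of $v_t=Lv$ with these data. By weak compactness it is complete for the distance of $L^2H^1$. Given $v\in\mathcal B$, solve
\[
\rho_t+\dv(\rho v)=0,\qquad \rho\bu_t-L\bu=F:=-\rho v\cdot\nabla v-\nabla p(\rho),
\]
with the data of \eqref{NS}. Since $u_-<0$, backward characteristics of $v$ stay in $\Omega$. So $\rho$ is obtained by extending $v$ and $\rho_0$ to $\R\times\T^2$, solving there, and restricting. If $R\sqrt T\le1$, the transport estimates give $\rho-1\in C([0,T];H^2)$ and
\begin{gather*}
\|\rho-1\|_{L^\infty H^2}+\|1/\rho\|_{L^\infty L^\infty}+\|F(0)\|\le C_M,\\
\|\rho_t\|_{L^\infty H^1}+\|F\|_{L^\infty H^1}+\|F_t\|_{L^2L^2}\le C_R.
\end{gather*}
The energy estimate for $\bu_t$, followed by elliptic regularity, gives
\[
\|\bu_t\|_{L^\infty L^2\cap L^2H^1}+\|\bu-\bu_+\|_{L^\infty H^2\cap L^2H^3}\le(C_M+C_R\sqrt T)e^{C_RT}.
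\]
Choosing first $R$ large and then $T$ small, we get $\bu\in\mathcal B$. For two fields $v^1,v^2\in\mathcal B$, the $L^2$ energy estimates for the differences give
\[
\|\rho^1-\rho^2\|_{L^\infty L^2}+\|\bu^1-\bu^2\|_{L^2H^1}\le C_R\sqrt T\,\|v^1-v^2\|_{L^2H^1}.
\]
So $v\mapsto\bu$ is a contraction for small $T$. Its fixed point is a strong solution, because $L^2H^3\cap H^1H^1\subset C([0,T];H^2)$. The same difference estimate gives uniqueness.

\end{document}
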